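\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\oo}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\red}{\mathrm{red}}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}
\title{Separating by gluing and pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

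\begin{abstract}
Ferrand and Kahn proved that a normal scheme of finite type over a Noetherian ring admits a separator outside a closed subset of codimension at least $2$. We remove each of the two hypotheses. Without finite type, the statement holds for every normal Noetherian scheme. This follows from a criterion, involving flatness alone, for a subset of a Noetherian scheme to have a neighbourhood with a separator. Without normality, the statement holds for the separated envelope, that is, the universal morphism to a separated scheme.

The whole scheme has a separated envelope if it is Noetherian of dimension $1$, or of dimension $2$ and of finite type over a field or over $\ZZ$. Examples show that these bounds are sharp and that the two hypotheses cannot be removed together. In particular, the conjecture of Ferrand and Kahn on separated envelopes, which is true in the cases just named, fails for an excellent scheme of dimension $2$ and for a smooth threefold.
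\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Can a scheme be made separated in a universal way? Let $f:T\to S$ be a morphism of schemes. A \emph{separated envelope} of $f$ is an $S$-morphism $T\to F$, with $F$ separated over $S$, through which every $S$-morphism from $T$ to a separated $S$-scheme factors uniquely. No finiteness condition is put on the targets. When no base is mentioned, it is $\Spec\ZZ$. If $S$ is separated, the envelopes over $S$ and over $\ZZ$ are the same thing: indeed $f$ factors through the latter, and any separated target $Z$ may be replaced by $Z\times S$.

In the best case $F$ is obtained from $T$ by gluing only. Following {\sc Ferrand} and {\sc Kahn} \cite[2.1.1]{FK}, a \emph{separator} of $f$ is a surjective, quasi-compact and quasi-separated local isomorphism from $T$ to a separated $S$-scheme, with schematically dominant diagonal. Every separator is a separated envelope \cite[3.1.1]{FK}.

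\subsection{}\label{s:known} Suppose $f$ quasi-separated. Write $T_1$ for the schematic closure of the diagonal in $T\times_ST$, and $d_0,d_1:T_1\to T$ for its projections. The criterion \cite[Th.~5.1.1]{FK} reads: \emph{if the set of irreducible components of $T$ is locally finite, then $f$ has a separator if and only if $d_0$ and $d_1$ are flat and of finite type.}

Call an open subset \emph{big} if it contains all points of codimension $\le1$. By \cite[Th.~1]{FK}, a separator exists
\begin{enumerate}
\item for a regular Noetherian scheme of dimension $1$;
\item for an \'etale morphism of finite presentation to a connected normal scheme;
\item for some big open subset of a normal scheme of finite type over a Noetherian ring.
\end{enumerate}
Beyond these cases, \cite[Conj.~3.2.3]{FK} predicts that an integral Noetherian scheme $T$ has a separated envelope whenever there is a universally closed, surjective and birational morphism $T'\to T$, where $T'$ is an integral Noetherian scheme with a separator.

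\subsection{} Our first result is that, for Noetherian schemes, the finite type conditions in the criterion and in (3) are superfluous. The criterion can also be localized at any set of points stable under generization.

\begin{Th}\label{T1} Let $f:T\to S$ be any morphism, with $T$ Noetherian.
\begin{enumerate}
\item {\rm(Th.~\ref{t:crit})} A subset $\Sigma\subset T$, stable under generization, has an open neighbourhood admitting a separator if and only if $d_0$ and $d_1$ are flat at every point of $d_0^{-1}(\Sigma)\cap d_1^{-1}(\Sigma)$. In particular, $f$ has a separator as soon as $d_0$ and $d_1$ are flat.
\item {\rm(Cor.~\ref{c:R1})} If the one-dimensional local rings of $T$ are regular, for instance if $T$ is normal, then some big open subset of $T$ has a separator.
\end{enumerate}
\end{Th}

\subsection{} Without normality, a separator may fail to exist already in dimension $1$ \cite[7.3.1, 8.3.1]{FK}. One has to pinch as well as glue, and the object to look for is the envelope. For $f$ of finite type, put
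\[
\delta(f)=\sup_\xi\bigl(\dim\overline{\{f(\xi)\}}+\trdeg\kappa(\xi)/\kappa(f(\xi))\bigr),
\]
where $\xi$ runs over the maximal points of $T$. If $S$ is the spectrum of a field or of $\ZZ$, this number is $\dim T$. In the next theorem $T$ need not be normal, reduced or irreducible.

\begin{Th}\label{T2} Let $f:T\to S$ be a morphism of schemes.
\begin{enumerate}
\item {\rm(Th.~\ref{t:dim1})} If $S=\Spec\ZZ$ and $T$ is Noetherian of dimension $\le1$, then $f$ has a separated envelope.
\item {\rm(Cor.~\ref{c:dim2})} The same holds if $S$ is Noetherian and excellent, $f$ is of finite type and $\delta(f)\le2$. This covers all surfaces over a field, and all quasi-compact \'etale schemes over an excellent base of dimension $\le2$.
\item {\rm(Th.~\ref{t:big})} If $S$ is Noetherian and $f$ is of finite type, then some big open subset of $T$ has a separated envelope.
\end{enumerate}
\end{Th}

The envelope of a normal surface over a field is of finite type (\ref{c:normal}). That of a non-normal surface need not be Noetherian (\ref{r:nonnoeth}).

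\subsection{} None of the three bounds in Theorem \ref{T2} can be raised.

\begin{Th}\label{T3} Let $k$ be a field.
\begin{enumerate}
\item {\rm(Ex.~\ref{e:exc})} There is an integral excellent Noetherian scheme of dimension $2$ in which no big open subset has a separated envelope.
\item {\rm(Ex.~\ref{e:etale})} There is a quasi-compact \'etale morphism without separated envelope, whose base is an affine $k$-scheme of finite type and of dimension $3$.
\item {\rm(Ex.~\ref{e:toric})} There is a smooth integral $k$-scheme of finite type and of dimension $3$ in which no open subset containing the points of codimension $\le2$ has a separated envelope.
\end{enumerate}
The schemes in {\rm(1)} and {\rm(3)} satisfy the hypothesis of \cite[Conj.~3.2.3]{FK}.
\end{Th}

So that conjecture holds exactly up to dimension $1$ for Noetherian schemes, and exactly up to dimension $2$ for schemes of finite type over a field. Part (1) also shows that normality and finite type cannot both be dropped from \cite[Th.~1(3)]{FK}. We do not know whether excellence is needed in Theorem \ref{T2}(2).

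\subsection{} Apart from \cite{FK}, the closest work is that of {\sc A'Campo-Neuen} and {\sc Hausen}, where the targets are complex varieties. They construct the envelope of a non-separated \emph{toric} surface \cite[\S4]{AH}. They also give a torus action with no categorical quotient among varieties, algebraic spaces or analytic spaces \cite[\S5]{AH}. The threefold of Theorem \ref{T3}(3) is their non-separated quotient for that action. What we add there is an argument that allows arbitrary separated targets and the removal of closed points. A version of \cite[Th.~1(3)]{FK} for normal prevarieties is in \cite[Prop.~6.2]{AIS}. The adjoint functor of \cite[Th.~2]{FK} was generalized in \cite{Fer19} and is not discussed here.

Our method is to choose $g:T\to Z$, with $Z$ separated, so that $T\times_ZT$ is as small as possible. This Noetherian argument is familiar from invariant theory; see \cite{BB} and \cite[\S3]{ACH}. The difficulty is that the image of $g$ is only constructible, which led those authors to enlarge the category of varieties. We show that, under suitable hypotheses, the image is a scheme when it is given the quotient topology and the sheaf of invariant functions. The model for this is the pinching of {\sc Ferrand} \cite{Fer03}. In dimension $2$ we also use an argument of {\sc Zariski} on base points \cite{Zar62}.

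The text is arranged as follows.
\begin{itemize}
\item \S\ref{S2} proves Theorem \ref{T1}.
\item \S\ref{S3} studies the quotient of a scheme by the fibres of a morphism, and gives a condition for it to be a scheme.
\item \S\ref{S4} checks this condition in dimension $2$.
\item \S\ref{S5} treats dimension $1$ and codimension $1$.
\item \S\ref{S6} contains the counterexamples.
\end{itemize}

\subsection{} We write $\Gamma(X)$ for $\Gamma(X,\oo_X)$. For a function $c$, we write $X_c$ for the locus where it is invertible and $V(c)$ for the complement. A function \emph{vanishes} on a set if its value in each residue field is zero. Besides generic flatness and the Krull--Akizuki theorem, we use the following results.
\begin{itemize}
\item[(F)] \cite[I, 5.2.2]{RG} Let $T\to Z$ be of finite type, with $Z$ Noetherian, and flat over an open subset $Z_0$. There are a blow-up $X\to Z$ with centre disjoint from $Z_0$, and a closed subscheme $T'\subset T\times_ZX$, flat over $X$ and equal to $T\times_ZX$ over $Z_0$.
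\item[(R)] \cite{Lip} A reduced excellent Noetherian scheme of dimension $\le2$ is the target of a proper birational morphism from a regular scheme.
\item[(D)] \cite[IV, 5.6.5]{EGA} Let $X\to Z$ be a dominant morphism of finite type between integral Noetherian schemes, with generic fibre of dimension $e$. If $x\mapsto z$, then
\[\dim\oo_{X,x}+\trdeg\kappa(x)/\kappa(z)\le\dim\oo_{Z,z}+e.\]
Thus a proper birational morphism is finite over a neighbourhood of each point of codimension $\le1$.
\end{itemize}

\section{Separators of Noetherian schemes}\label{S2}

\subsection{From flatness to local isomorphisms} In the following lemma, the finiteness of a set of associated primes takes the place of finite generation.

\begin{lemma}\label{l:flat} Let $A$ be a Noetherian ring, $O$ an open subset of $\Spec A$, and $C$ an $A$-subalgebra of $\Gamma(O)$. If $\Spec C\to\Spec A$ is flat at a point $\fr$, then it is an isomorphism over a neighbourhood of the image $\fp$ of $\fr$.
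\end{lemma}

\begin{proof} The map $A_\fp\to C_\fr$ is faithfully flat, so the finitely generated ideal $\ker(A\to C)$ is zero at $\fp$. After inverting an element outside $\fp$, we may assume that $A\to\Gamma(O)$ is injective. Then $O$ contains the associated primes of $A$. By prime avoidance there is a non-zero-divisor $a$ with $\Spec A_a\subset O$, and so $A\subset C\subset A_a$.

If $u/a^n\in C$ with $u\in A$, then $u\in a^nC_\fr\cap A_\fp=a^nA_\fp$. Hence $(C/A)_\fp=0$. The module $A_a/A$ is a union of iterated extensions of $A/aA$, so its submodule $C/A$ has finitely many associated primes. The support of $C/A$ is the union of their closures. It is therefore closed, and it does not contain $\fp$.
\end{proof}

\subsection{The criterion} Let $f:T\to S$ be a morphism with $T$ Noetherian. It is quasi-compact and quasi-separated, and so is the scheme $T_1$. Let $U,V\subset T$ be affine opens lying over a common affine open of $S$. Then $T_1\cap(U\times_SV)=\Spec C$, where $C\subset\Gamma(U\cap V)$ is generated by the images of $\Gamma(U)$ and $\Gamma(V)$. These charts cover $T_1$. By Lemma \ref{l:flat}, \emph{the set of points where $d_i$ is flat is open, and $d_i$ is a local isomorphism on it.}

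\begin{thm}\label{t:crit} For a subset $\Sigma\subset T$ stable under generization, the following are equivalent:
\begin{itemize}
\item[(i)] some open subset containing $\Sigma$ has a separator over $S$;
\item[(ii)] $d_0$ and $d_1$ are flat at every point of $d_0^{-1}(\Sigma)\cap d_1^{-1}(\Sigma)$.
\end{itemize}
\end{thm}

\begin{proof} For $U\subset T$ open, the closure of the diagonal of $U$ is $U_1=d_0^{-1}(U)\cap d_1^{-1}(U)$. So (i) implies (ii) by the criterion recalled in \ref{s:known}.

Assume (ii), and let $N\subset T_1$ be the closed set where $d_0$ or $d_1$ is not flat. The set $\Sigma$ is the intersection of its open neighbourhoods $U$. Hence the sets $N\cap U_1$ form a filtered family with empty intersection. They are closed for the constructible topology of $T_1$, which is compact, so one of them is empty. For that $U$, the projections $U_1\to U$ are quasi-compact local isomorphisms. They are thus flat and of finite type, and $U$ has a separator.
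\end{proof}

\begin{cor}\label{c:R1} If the one-dimensional local rings of $T$ are regular, some big open subset of $T$ has a separator over $S$.
\end{cor}

\begin{proof} Take for $\Sigma$ the set of points of codimension $\le1$. In a chart as above, let $\fp\in U=\Spec A$ be such a point. Then $C_\fp$ is an $A_\fp$-subalgebra of $\Gamma(V\cap\Spec A_\fp)$. Either the latter ring is $0$ or $A_\fp$, or $A_\fp$ is a discrete valuation ring and it is the fraction field. In each case $C_\fp$ is flat over $A_\fp$. The same applies to the other projection.
\end{proof}

\begin{rem} The Noetherian hypothesis is needed in \ref{t:crit}. Let $A$ be a valuation ring with a non-zero prime $\fp$ that is the intersection of the strictly larger primes, and let $0\ne a\in\fp$. Glue $\Spec A$ to $\Spec A_\fp$ along $\Spec A_a$. The mixed chart of $T_1$ is $\Spec A_\fp$, so the $d_i$ are flat but not of finite type.
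\end{rem}

\section{Passing to the quotient}\label{S3}

\subsection{The space of fibres} Let $g:T\to Z$ be a morphism of finite type between Noetherian schemes, and put $P=T\times_ZT$. A subset of $T$ is \emph{saturated} if it is a union of fibres of $g$. A function on a saturated open subset is \emph{invariant} if its two inverse images on the corresponding open subset of $P$ agree.

Let $Q=Q(g)$ be the set $g(T)$, endowed with the \emph{quotient} topology and with the sheaf of invariant functions. Let $\pi:T\to Q$ be the projection. If $b$ is invariant and $g(t)=g(t')=z$, then $b(t)\otimes1=1\otimes b(t')$ in $\kappa(t)\otimes_{\kappa(z)}\kappa(t')$. So $b(t)$ and $b(t')$ are one and the same element $b(z)$ of $\kappa(z)$. It follows that $Q$ is a locally ringed space, and that $\pi$ is the coequalizer of $P\rightrightarrows T$ among locally ringed spaces.

The construction commutes with restriction to saturated open subsets. The space $Q$ is Noetherian, and its irreducible closed subsets have generic points. The inclusion $Q\to Z$ is continuous. A locally closed subset of $Q$ carries the quotient topology of its inverse image in $T$, and is constructible in $Z$.

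Put $B=\Gamma(Q)$. Since localization is exact, $\Gamma(Q_b)=B_b$ for all $b\in B$. Hence $Q$ is a scheme as soon as the canonical map $\iota:Q\to\Spec B$ is a homeomorphism onto an open subset.

Now let $T$ be of finite type over a Noetherian scheme $S$. Consider the $S$-morphisms $g:T\to Z$ with $Z$ separated and of finite type over $S$. Call $g$ \emph{minimal} if the closed subscheme $T\times_ZT$ of $T\times_ST$ is contained in $T\times_{Z'}T$ for every other such morphism $T\to Z'$.

\begin{prop}\label{p:min} There is a minimal $g$, and it may be taken dominant. If $g$ is minimal and $Q(g)$ is a scheme, then $\pi:T\to Q(g)$ is a separated envelope of $T$ over $S$.
\end{prop}

\begin{proof} The subschemes $T\times_ZT$ are stable under finite intersections (take the product of the targets). Since $T\times_ST$ is Noetherian, there is a smallest one. We may replace $Z$ by the schematic image of $g$.

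Suppose that $Q$ is a scheme. The surjective morphism $P\to Q\times_ZQ$ factors through the diagonal of $Q\to Z$. This diagonal is thus a surjective immersion, so $Q$ is separated over $Z$, hence over $S$.

Let $g':T\to Z'$ be an $S$-morphism with $Z'$ separated over $S$. We must show that $P\subset T\times_{Z'}T$, and for this we may assume $Z'$ quasi-compact. By Noetherian approximation \cite[Tags 09MV, 01ZQ]{St}, $Z'$ is a filtered limit of separated $S$-schemes $Z_\lambda$ of finite type. Then $T\times_{Z'}T=\bigcap_\lambda T\times_{Z_\lambda}T\supset P$.
\end{proof}

\subsection{Invariant functions} We return to an arbitrary morphism $g$ of finite type between Noetherian schemes. The case $g=\mathrm{id}$, where all functions are invariant, is allowed.

\begin{lemma}\label{l:ext} Let $c\in B$.
\begin{itemize}
\item[(i)] Let $a\in\Gamma(T_c)$ be invariant, and integral over $\oo_T$ locally on $T$. For all large $m$, the function $(ca)^m$ extends to an element of $B$ vanishing on $V(c)$.
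\item[(ii)] An element of $B$ that vanishes on $V(c)\subset T$ lies in $\sqrt{cB}$.
\end{itemize}
\end{lemma}

\begin{proof} Choose $n\ge1$ such that $c^n$ kills the $c$-power torsion of $\oo_T$ and of $\oo_P$. Then sections of $c^n\oo_T$ and of $c^n\oo_P$ are determined by their restrictions to $T_c$ and $P_c$. So local extensions, within $c^n\oo_T$, of an invariant function on $T_c$ glue together, and the result is invariant.

(i) On each member of a finite affine covering of $T$, the powers of $a$ generate a finite module. So there is an $e$ such that all the $c^ea^m$ extend locally. For $m\ge n+e$, the function $(ca)^m$ extends locally within $c^n\oo_T$.

(ii) If $b$ vanishes on $V(c)$, some power $b^m$ is a section of $c^{n+1}\oo_T$. Then $b^m/c$ extends to an invariant section $b'$ of $c^n\oo_T$, and $b^m=cb'$.
\end{proof}

The next lemma is a standard kind of descent statement; compare \cite{Ryd}.

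\begin{lemma}\label{l:open} Suppose that $Z=\Spec R$ and that $g$ is surjective and universally open. For every $R$-subalgebra $B'\subset B$, the map $\Spec B'\to Z$ is a homeomorphism. In particular $Q=\Spec B$.
\end{lemma}

\begin{proof} By passage to the limit, we may assume that $B'$ is generated by a finite family $b=(b_1,\dots,b_r)$. Let $G$ be the image of $(g,b):T\to(\PP^1)^r_Z$. Since $b$ is invariant, the inverse image of $G$ in $(\PP^1)^r_T$ is the graph of $b$, which is closed. The map $(\PP^1)^r_T\to(\PP^1)^r_Z$ is open and surjective, so $G$ is closed.

Hence $G$ is the underlying set of the schematic image $\Spec B'$ of $T$ in $\A^r_Z$. This affine scheme is thus proper over $Z$. The map $T\to G$ is surjective and constant on the fibres of $g$, so $\Spec B'\to Z$ is also bijective.
\end{proof}

\subsection{A criterion of representability}

\begin{prop}\label{p:rep} Suppose that $Z=\Spec R$. Let $c\in R$, and put $O=Q\cap Z_c$ and $D=Q\cap V(c)$. Assume the following.
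\begin{itemize}
\item[(a)] $O$ is an affine open subset of $Z$, and $T_c\to O$ is universally open.
\item[(b)] $D$ is closed in $Z$, and $Q$ and $Z$ induce the same topology on it. Moreover, either $g^{-1}(D)\to D$ is universally open, or $\dim D\le1$.
\item[(c)] There are a $Z$-scheme $\rho:Y\to Z$ and a proper $Z$-morphism $\psi:Y\to\A^N_Z$, such that $\rho$ maps $Y$ continuously into $Q$ and $Y_c\to O$ is a surjective closed immersion.
\item[(d)] There are a proper morphism $p:T'\to T$, surjective over $T_c$, and a $Z$-morphism $T'\to Y$.
\end{itemize}
Then $Q$ is an open subscheme of $\Spec B$.
\end{prop}

\begin{proof} I. \emph{The map $\iota$ is a homeomorphism onto its image.} It is injective because $Q\to Z$ is. Given a closed set $C\subset Q$ and a point $y\in Q-C$, we look for $b\in B$ vanishing on $C$ and not at $y$. If $y\in O$, then by (a) we may take $b\in R$ with $y\in Z_b\subset O-C$.

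Let $y\in D$. By (b) there is $s\in R$ vanishing on $C\cap D$ and not at $y$. By (c) the set $C'=\psi(\rho^{-1}(C))$ is closed in $\A^N_Z$. On $C'$, the function $s$ vanishes wherever $c$ does. So there are $n\ge1$ and $a_0\in\Gamma(\A^N_Z)$ such that $s^n-ca_0$ vanishes on $C'$. Lift the restriction of $\psi^*a_0$ to $Y_c$ to an element $a\in\Gamma(O,\oo_Z)$. Then $s^n-ca$ vanishes on $C\cap O$.

The inverse image of $a$ on $T'_c$ extends to $T'$, and $p_*\oo_{T'}$ is coherent. So on each affine open $U\subset T$ there is a monic polynomial $\Phi$ over $\Gamma(U)$ such that $\Phi(a)$ becomes zero on $p^{-1}(U_c)$. By the surjectivity in (d), $\Phi(a)$ is nilpotent. Thus $a$ is locally integral over $\oo_T$. By \ref{l:ext}(i), some $(ca)^m$ extends to $b'\in B$ vanishing on $D$. The element $b=s^{nm}-b'$ is as required.

II. \emph{The image of $\iota$ is open.} It contains $\Spec B_c$ by (a) and \ref{l:open}. Give $D$ and $T_D=g^{-1}(D)$ their reduced structures. By \ref{l:ext}(ii), $\bar B=B/\sqrt{cB}$ is an algebra of invariant functions for $T_D\to D$. Let $D_0\subset D$ be a dense open subset over which this morphism is universally open. By \ref{l:open}, $\Spec\bar B\to D$ is bijective over $D_0$, so all its points over $D_0$ lie in $\iota(Q)$. In the first case of (b) we take $D_0=D$ and we are done.

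In the second case $D-D_0$ is a finite set of closed points. Let $y_1,\dots,y_r$ be the images of the maximal points of $T_D$. Evaluation embeds $\bar B$ in $\prod\kappa(y_i)$. So $\Spec\bar B$ is the union of the closed subsets $\Spec B_i$, where $B_i$ is the image of $\bar B$ in $\kappa(y_i)$. The ring $B_i$ lies between a Noetherian domain of dimension $\le1$ and its fraction field. By Krull--Akizuki it is Noetherian of dimension $\le1$.

If $y_i\notin D_0$, then $B_i=\kappa(y_i)$, and its only point is $\iota(y_i)$. If $y_i\in D_0$, the points of $\Spec B_i$ over $D-D_0$ form a proper closed subset, hence a finite set of closed points. So the complement of $\iota(Q)$ in $\Spec B$ is a finite set of closed points.
\end{proof}

\section{Envelopes in dimension 2}\label{S4}

\subsection{Statement and first reductions}

\begin{thm}\label{t:dim2} Let $Z$ be an excellent Noetherian scheme of dimension $\le2$, and $g:T\to Z$ a morphism of finite type. Then $Q(g)$ is a scheme.
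\end{thm}

Fix $z\in Q$. We show that $Q$ is a scheme near $z$, so we may assume $Z=\Spec R$. Two operations are allowed. To \emph{shrink $Z$} is to replace it by a principal open neighbourhood of $z$. To \emph{shrink $Q$} is to replace $T$ by $\pi^{-1}(V)$, where $V$ is an open neighbourhood of $z$ in $Q$.

First remove the irreducible components of $Q$ that do not contain $z$, then replace $Z$ by the schematic image of $g$. Each maximal point of $Z$ is now the generic point of a component of $Q$, so it specializes to $z$ in $Q$. Every open neighbourhood of $z$ in $Q$ therefore contains these points. Being constructible, it contains a dense open subset of $Z$.

Apply generic flatness and (F) to $T\times_ZZ_\red\to Z_\red$, then apply (R). We obtain a proper birational morphism $\rho:X\to Z_\red\subset Z$, with $X$ regular of dimension $\le2$, and a closed subscheme $T'\subset T\times_ZX$ that is flat over $X$. Over a dense open subset $Z_0\subset Z$ we have $X=Z_\red$ and $T'=T\times_ZX$.

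Let $X^\circ$ be the image of $T'$ in $X$. It is open, and $T'\to X^\circ$ is open and surjective. Hence $\rho$ maps $X^\circ$ continuously into $Q$. Shrinking $Q$ to $V$ leaves $X$ unchanged and replaces $X^\circ$ by $X^\circ\cap\rho^{-1}(V)$.

\subsection{Filling the holes} Put $E=\rho^{-1}(z)$. If $z$ has codimension $2$, and is therefore closed, we call \emph{hole} a connected component of $E-X^\circ$ that is open in $X-X^\circ$. If $z$ has codimension $\le1$, there are no holes by convention.

The Noetherian space $E-X^\circ$ is not affected by shrinking. Shrinking $Z$ does not change the set of holes, and shrinking $Q$ can only make it smaller. We shrink $Q$ until this finite set can no longer decrease. Let $X^+$ be the union of $X^\circ$ and of the holes. It is open in $X$.

\begin{lemma}\label{l:cont} The map $\rho:X^+\to Q$ is continuous, and stays so after any further shrinking.
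\end{lemma}

\begin{proof} Let $C\subset Q$ be closed. The set $C'=X^\circ\cap\rho^{-1}(C)$ is closed in $X^\circ$. If $z\in C$, the inverse image of $Q-C$ in $X^+$ is the open set $X^\circ-C'$. If $z\notin C$, each hole is still a hole after shrinking $Q$ to $Q-C$. It is thus open in the closed set $(X-X^\circ)\cup C'$, and does not meet the closure of $C'$. So $C'$, which is the inverse image of $C$ in $X^+$, is closed in $X^+$.
\end{proof}

Choose $c\in R$ such that $Z_c$ is dense and contained in $Q\cap Z_0$. Then $X_c\subset X^\circ$, and condition (a) of \ref{p:rep} holds with $O=Z_c$. If $z\in Z_c$, Lemma \ref{l:open} finishes the proof. So suppose that $z\in D=Q\cap V(c)$.

\begin{lemma}\label{l:b} After shrinking $Z$, and shrinking $Q$ by removing a subset of $D$, condition {\rm(b)} of \ref{p:rep} holds.
\end{lemma}

\begin{proof} Remove the irreducible components of $D\subset Q$ that do not contain $z$. Let $\bar D$ be the closure of $D$ in $Z$. It has dimension $\le1$, and its maximal points lie in $D$ and specialize to $z$ in $Q$. Over a dense open subset $D_0\subset\bar D$, the morphism $g$ is surjective and open. So $D_0\subset D$, and the two topologies agree on $D_0$. The set $\bar D-D_0$ consists of finitely many closed points. Shrinking $Z$, we may assume it is contained in $\{z\}$. Then $D=\bar D$.

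Let $C\subset D$ be closed in $Q$. If $z\in C$, then $D-C$ is open in $D_0$, so $C$ is closed in $Z$. If $z\notin C$, then $C$ is a closed subset of $D_0$ containing no maximal point of $D$. It is then a finite set of closed points of $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{t:dim2}}

\begin{lemma}\label{l:zar} After shrinking $Z$, there is a proper $Z$-morphism $X^+\to\A^N_Z$.
\end{lemma}

\begin{proof} By (D), the closed subset of $Z$ over which $\rho$ is not finite consists of finitely many points of codimension $2$. Shrink $Z$ so that it is contained in $\{z\}$, and so that every irreducible component of $G=X-X^+$ meets $E$.

The set $G$ is nowhere dense. Suppose that one of its components has codimension $2$. It is then a closed point of $E$, isolated in $X-X^\circ$. By (D), $z$ has codimension $2$, so this point is a hole, which is absurd. Hence $G$ is a divisor.

Call a component of $G$ \emph{exceptional} if it is a curve contained in $E$. The other components are finite over $Z$; let $L_0$ be their sum. A connected component of $G$ made only of exceptional curves would be a hole. So we can number the exceptional components $G_1,\dots,G_r$ in such a way that $G_i$ meets $L_0+G_1+\dots+G_{i-1}$. Put $L_i=n_iL_{i-1}+G_i$, choosing the integers $n_i>0$ in turn. We have $L_{i-1}\cdot G_i>0$, and by induction $L_{i-1}\cdot G_j>0$ for $j<i$. So for $n_i$ large, $L_i\cdot G_j>0$ for all $j\le i$.

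The effective Cartier divisor $L=L_r$ has support $G$. The sheaf $\LL=\oo_X(L)$ is ample on each fibre of $L\to Z$, hence on $L$ \cite[III, 4.7.1]{EGA}. We conclude by the argument of {\sc Zariski}. For large $n$ we have exact sequences
\[
H^0(X,\LL^n)\to H^0(L,\LL^n)\to H^1(X,\LL^{n-1})\to H^1(X,\LL^n)\to0 .
\]
A sequence of surjections between finite $R$-modules is eventually bijective. So the first arrow is surjective for large $n$, and then $\LL^n$ is generated by finitely many sections $s_0,\dots,s_N$. We may take for $s_0$ the section defining $nL$. The resulting morphism $X\to\PP^N_Z$ is proper, and the inverse image of $\{s_0\ne0\}$ is $X^+$.
\end{proof}

Now apply Proposition \ref{p:rep} with $Y=X^+$. Conditions (a) and (b) survive the last shrinking of $Z$. Condition (c) follows from \ref{l:cont}, \ref{l:zar} and the equality $X^+_c=(Z_c)_\red$. Condition (d) holds for $T'$. This proves the theorem.\qed

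\subsection{Consequences}

\begin{cor}\label{c:dim2} Let $S$ be Noetherian and excellent, and $f:T\to S$ of finite type with $\delta(f)\le2$. Then $f$ has a separated envelope.
\end{cor}

\begin{proof} Let $g:T\to Z$ be minimal and dominant. The scheme $Z$ is excellent, and its maximal points are images of maximal points of $T$. So $\dim Z\le\delta(f)$ by (D). Apply \ref{t:dim2} and \ref{p:min}.
\end{proof}

\begin{cor}\label{c:normal} Let $T$ be a normal integral scheme of dimension $2$, of finite type over a field $k$. Its separated envelope is of finite type over $k$.
\end{cor}

\begin{proof} Let $V$ be a non-empty affine open subset of the quasi-compact scheme $Q$. The relative spectrum of $\pi_*\oo_T$ is separated, so the morphism from $T$ to it factors through $Q$. Thus all functions on $\pi^{-1}(V)$ are invariant, and $\Gamma(V)=\bigcap\Gamma(U_i)$, where $(U_i)$ is a finite covering of $\pi^{-1}(V)$ by non-empty affine opens.

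Take a normal projective model $X$ of the function field that dominates a projective closure of each $U_i$. Let $X_0\subset X$ be the union of the inverse images of the $U_i$. Then $\Gamma(V)=\Gamma(X_0)$. By a theorem of {\sc Zariski}, the ring of functions of a normal separated surface over a field is finitely generated; see \cite[\S6]{Sch}.
\end{proof}

\section{Open subsets admitting a separated envelope}\label{S5}

\subsection{A morphism to the projective line} Let $T$ be Noetherian, and $x\in T$ a point of codimension $1$. Let $t$ be a parameter of $\oo_x$. The ring $K_x=\oo_x[1/t]$ is the product of the $\oo_\xi$, where $\xi$ runs over the maximal points that specialize to $x$. Let $\VV_x$ be the set of normalized discrete valuations of these fields $\kappa(\xi)$ that have $x$ as a centre. By Krull--Akizuki, $\VV_x$ is finite and non-empty, and $a\in K_x$ is integral over $\oo_x$ if and only if $v(a)\ge0$ for all $v\in\VV_x$.

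\begin{lemma}\label{l:val} Let $W\subset T$ be an open subset containing the proper generizations of $x$, but not $x$. Let $a\in\Gamma(W)$ satisfy $v(a)>0$ for all $v\in\VV_x$. Then some power of $a$ extends to the union of $W$ and a neighbourhood of $x$, with value $0$ at $x$.
\end{lemma}

\begin{proof} For large $e$, the element $a^e/t\in K_x$ is integral over $\oo_x$. By \ref{l:ext}(i), applied to the identity of $\Spec\oo_x$, some $a^{em}$ comes from the maximal ideal of $\oo_x$. Represent this germ by a function $a'$ on a neighbourhood $V$ of $x$. The support of $a'-a^{em}$ in $V\cap W$ contains no generization of $x$, so its closure does not contain $x$. Remove that closure from $V$.
\end{proof}

\begin{lemma}\label{l:h} A Noetherian scheme $T$ has a big open subset $U$ and a morphism $h:U\to\PP^1_\ZZ$ such that $U_0=h^{-1}(\A^1)$ is affine and dense.
\end{lemma}

\begin{proof} Take a finite affine open covering $(V_j)$ of $T$. Choose a dense affine open subset $U_0$ that meets none of the boundaries $\overline{V_j}-V_j$. Let $x_1,\dots,x_n$ be the points of codimension $1$ outside $U_0$, and put $\VV=\bigcup\VV_{x_i}$.

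No $v\in\VV_{x_i}$ has a centre $y$ in $U_0$. Indeed, if $x_i\in V_j$, then $y\in\overline{V_j}$, so $y\in V_j$; this gives $y=x_i$ because $V_j$ is affine. Hence each $v\in\VV$ is negative on some element $h_v\in\Gamma(U_0)$.

There is an $h\in\Gamma(U_0)$ on which all $v\in\VV$ are negative. For if $h$ works for some of them and $v(h)\ge0$, then $h^N+h_v$ works for these and for $v$ when $N$ is large. Replace $h$ by a power. By \ref{l:val}, $1/h$ then extends to a neighbourhood $U_i$ of each $x_i$, with value $0$ at $x_i$. Shrink the $U_i$ so that $h$ is invertible on $U_i\cap U_0$, and so that the sets $U_i-U_0$ are pairwise disjoint and contained in $\overline{\{x_i\}}$. Then $U=U_0\cup U_1\cup\dots\cup U_n$ is as required.
\end{proof}

\subsection{Schemes of dimension 1}

\begin{thm}\label{t:dim1} Every Noetherian scheme $T$ of dimension $\le1$ has a separated envelope.
\end{thm}

\begin{proof} Keep the notation of \ref{l:h}. Here $U=T$, and $H=T-U_0$ is the finite set of closed points $x_i$. Divide $H$ into \emph{classes}, for the equivalence relation generated by $\VV_{x_i}\cap\VV_{x_j}\ne\emptyset$. By the valuative criterion, a morphism to a separated scheme is constant on each class. So it suffices to find $\varphi:T\to F$, with $F$ a separated scheme and $\oo_F=\varphi_*\oo_T$, which is the topological quotient map that collapses each class.

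By weak approximation, for each $v\in\VV$ there is a function $e_v$, defined near the maximal points, with $v(e_v-1)>0$ and $v'(e_v)>0$ for the other $v'\in\VV$. For each $i$ choose an affine open subset $W_i$ containing $x_i$ and all the maximal points. Choose an affine open subset $W\subset(U_0)_h\cap\bigcap W_i$ on which all $e_v$ are defined, and which contains the proper generizations of the $x_i$. Then $V=W\cup H$ is open. Put $B=\Gamma(V)$ and $c=1/h\in B$, so that $\Spec B_c=V_c=W$.

\emph{Claim. Let $\gamma$ be a class, and $C\subset V$ a closed set disjoint from $\gamma$. There is $b\in B$ with value $1$ on $\gamma$ that vanishes on $C\cup(H-\gamma)$.}

For each $v$ with a centre in $\gamma$, pick such a centre $x_i$, and a function $a_v\in\Gamma(W_i)$ with value $1$ at $x_i$ that vanishes on $C\cap W$. Put $a=\sum e_v^Na_v\in\Gamma(W)$, with $N$ large. This function vanishes on $C\cap W$. Its residue is $1$ at the valuations centred in $\gamma$, and $0$ at the other $v\in\VV$. By \ref{l:val}, some $a^m$ extends across $H-\gamma$ with value $0$. Then some $(1-a^m)^{m'}$ also extends across $\gamma$, with value $0$. The function $b=1-(1-a^m)^{m'}$ proves the claim.

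Let $\fp_\gamma\in\Spec B$ be the image of $\gamma$. These primes are distinct by the claim, and $\sqrt{cB}=\bigcap\fp_\gamma$ by \ref{l:ext}(ii). They are maximal. Indeed, for $u\notin\fp_\gamma$, the claim applied to $C=V(u)$ gives $b\equiv1\bmod\fp_\gamma$, and $b\in\sqrt{uB}$ by \ref{l:ext}(ii). So $V\to\Spec B$ is surjective, and its fibres are the classes and the points of $W$. By the claim, a closed union of fibres has closed image. Thus this morphism is a quotient map, and the direct image of $\oo_V$ is the structure sheaf.

Let $F$ be obtained by gluing $U_0$ and $\Spec B$ along $W$. The functions $h$ and $c$ define a morphism $F\to\PP^1_\ZZ$. Two points with the same image lie both in $U_0$ or both in $\Spec B$. So $F\times_{\PP^1}F$ is covered by the squares of these two affine opens, and $F$ is separated.
\end{proof}

\subsection{Morphisms of finite type}

\begin{thm}\label{t:big} Let $S$ be Noetherian and $f:T\to S$ of finite type. Some big open subset of $T$ has a separated envelope over $S$.
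\end{thm}

By \ref{l:h} we may assume that $h$ is defined on all of $T$. Put $H=T-U_0$. Its maximal points $x_1,\dots,x_n$ have codimension $1$; let $H_i$ be their reduced closures. To \emph{trim} $T$ is to remove a closed subset of $H$ that contains no $x_i$. The result is a big open subset. The proof has five steps.

\medskip\noindent I. \emph{After trimming, there is a morphism $g:T\to Z$ that is minimal and stays so after any further trimming, such that $h$ factors through $g$ and $g|_{U_0}$ is an open immersion.}

Consider all $S$-morphisms $T^*\to Z^*$, where $T^*$ is obtained by trimming and $Z^*$ is separated and of finite type over $S$. Choose one for which the schematic closure of $T^*\times_{Z^*}T^*$ in $T\times_ST$ is minimal for inclusion. Let $T^{**}\to Z^{**}$ be another, with $T^{**}\subset T^*$. Then $T^{**}\to Z^*\times_SZ^{**}$ gives the same closure as $T^*\to Z^*$. Hence $T^{**}\times_{Z^*}T^{**}\subset T^{**}\times_{Z^{**}}T^{**}$. So $T^*\to Z^*$ is minimal and stays so. Replace $T$ by $T^*$.

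Since $U_0$ is affine and of finite type over $S$, there is an immersion $U_0\to\A^r_S$ \cite[Tag 04II]{St}. For large $m$, its coordinates extend to sections of $h^*\oo(m)$. They define a morphism from $T$ to a vector bundle $M$ over $\PP^1_S$, which is an immersion over $\A^1_S$. Take for $Z$ the schematic image of $T$ in $Z^*\times_SM$.

By \ref{p:min}, it remains to trim $T$ so that $Q(g)$ is a scheme.

\medskip\noindent II. \emph{Reduction to an affine target.} Trim so that the $H_i$ are disjoint and each $H_i$ is flat over the reduced closure of $g(x_i)$. If $g(x_i)\ne g(x_j)$, one of these points is not in the closure of the other; so we can trim until $g(H_i)\cap g(H_j)=\emptyset$. For each point $z$ among the $g(x_i)$, choose an affine neighbourhood $Z_z$ lying over $\PP^1-\{0\}$. Trim so that $g(H_i)\subset Z_z$ whenever $g(x_i)=z$.

The open sets $g^{-1}(Z_z)-\bigcup_{g(x_j)\ne z}H_j$ are saturated and can be trimmed independently. Together with the saturated open set $U_0$, which is its own quotient, they cover $T$. We may therefore assume that $Z$ is affine and that all $g(x_i)$ equal $z$. With $c=1/h\in\Gamma(Z)$, we have $H=V(c)$, and $T_c\to Z_c$ is an open immersion. The morphism $H\to\overline{\{z\}}$ is universally open, and stays so after trimming.

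\medskip\noindent III. \emph{Flattening.} Apply (F) with $Z_0=Z_c$, then replace $X$ by the schematic closure of $X_c$. We get a projective $Z$-scheme $X$ with $X_c=Z_c$, and morphisms
\[
T\xleftarrow{\ p\ }T'\xrightarrow{\ q\ }X .
\]
Here $p$ is proper and an isomorphism over $T_c$, $q$ is flat, and $c$ is a non-zero-divisor on $X$ and on $T'$. By (D) we may trim so that $p$ is finite.

If $V\subset T$ is an affine open subset, then $q$ is an open immersion on $p^{-1}(V)$. Indeed, over an affine open subset $\Spec A$ of $X$, it is given by a flat $A$-algebra $C$. We have $C\subset C_c$, and $\Spec C_c$ is open in $\Spec A$, so Lemma \ref{l:flat} applies. Trim so that each $H_i$ lies in an affine neighbourhood of $x_i$. From now on, $q$ is an open immersion on a neighbourhood of each $p^{-1}(H_i)$.

Let $x_{ik}$ be the points of $T'$ over $x_i$, and $H_{ik}$ their reduced closures. Trim so that $p^{-1}(H_i)=\bigcup_kH_{ik}$. The points $y_{ik}=q(x_{ik})$ are maximal points of $V(c)\subset X$, and for fixed $i$ they are distinct. The morphism $q$ identifies $H_{ik}$ with an open subset of $\overline{\{y_{ik}\}}$.

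\medskip\noindent IV. \emph{After trimming, there is an affine open subset $Y\subset q(T')$ that contains $q(p^{-1}(H))$.}

Since $X$ is projective over an affine scheme, the finite set of the $y_{ik}$ has arbitrarily small affine neighbourhoods. Choose one, $Y'\subset q(T')$, such that $Y'\cap V(c)$ is the disjoint union of the reduced closures $\Delta_y$ in $Y'$ of the distinct points $y$ among the $y_{ik}$.

We trim $H_1,\dots,H_n$ in turn. Our aim is that each $q(H_{ik})$ be a non-empty principal open subset of $\Delta_{y_{ik}}$, contained in all the $q(H_{jl})$ with $j<i$ and $y_{jl}=y_{ik}$. At stage $i$, first trim so that $H_i$ is affine. For each $k$, choose a non-empty principal open subset $\Delta_{ik}$ of $\Delta_{y_{ik}}$, contained in $q(H_{ik})$ and in those $q(H_{jl})$. The sets $p(H_{ik}-q^{-1}(\Delta_{ik}))$ are closed in $H_i$ and do not contain $x_i$. Choose $0\ne u\in\Gamma(H_i)$ vanishing on all of them, and replace $H_i$ by $(H_i)_u$. Then $q(H_{ik})$ becomes $(\Delta_{ik})_u$, which is a principal open subset of $\Delta_{y_{ik}}$.

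At the end, the sets $q(H_{ik})$ lying in a given $\Delta_y$ are nested, so their union is principal. Hence $q(p^{-1}(H))=Y'_e\cap V(c)$ for some $e\in\Gamma(Y')$. Trimming has not changed $q(T'_c)$, so $Y=Y'_e$ is contained in $q(T')$.

\medskip\noindent V. \emph{Conclusion.} The closed set $p(T'-q^{-1}(Y))$ is contained in $T_c$. Its complement $T^+$ is a saturated open neighbourhood of $H$, with $p^{-1}(T^+)=q^{-1}(Y)$ and $T^+_c\simeq Y_c$. Since $T_c$ is its own quotient, we may replace $T$ by $T^+$. Then $T'\to Y$ is open and surjective, so $Y$ maps continuously into $Q$. Conditions (a), (c) and (d) of \ref{p:rep} hold.

The set $D=g(H)$ is open in $\overline{\{z\}}$, so it is covered by principal open subsets of $Z$ in which its trace is closed. Over each of these, condition (b) holds as well, since $H\to D$ is universally open. Thus $Q$ is a scheme.\qed

\section{Three counterexamples}\label{S6}

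We shall use the fact that a surjective local isomorphism from an integral Noetherian scheme to a separated scheme is a separator \cite[2.1.2]{FK}.

\subsection{An excellent counterexample}

\begin{ex}\label{e:exc} There is an integral excellent Noetherian scheme $T$ of dimension $2$ whose normalization has a separator, but in which no big open subset has a separated envelope.
\end{ex}

Let $\Lambda=\QQ[x,y]$. In the manner of Kronecker function rings, let $C$ be the localization of $\Lambda[t]$ at the polynomials whose coefficients have greatest common divisor $1$. It is factorial, and its prime elements are those of $\Lambda$, up to units. If $a,b\in\Lambda$ are coprime, then $a+tb$ is a unit. So $C$ is a principal ideal domain.

The involutions $\sigma_1:t\mapsto-t$ and $\sigma_2:t\mapsto1-t$ act on $C$. The ring $C_i$ of invariants of $\sigma_i$ is a localization of $\Lambda[t\sigma_i(t)]$, and $C$ is free over it with basis $1,t$. Put
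\[
A_i=C_i+uC[u]=C_i[u,tu]\subset C[u].
\]
Let $T$ be obtained by gluing $\Spec A_1$ and $\Spec A_2$ along $\Spec C[u^{\pm1}]$. It is integral and excellent of dimension $2$. Its normalization, which is finite over $T$, is $\A^1_C$ with the zero section doubled. This has the separator $\A^1_C$.

Let $U\subset T$ be big, and suppose that $\varphi:U\to F$ is an envelope. The local ring of $\A^1_C$ at the prime $(u)$ is a discrete valuation ring, whose spectrum maps to $U$ through either chart. The two composites with $\varphi$ agree generically, so they agree. Let $w\in F$ be the image of the closed point. Then $\kappa(w)\subset\QQ(x,y,t)$ is fixed by both involutions, hence by a non-trivial translation of $t$. So $\kappa(w)\subset\QQ(x,y)$.

Let $\Spec B$ be an affine neighbourhood of $w$. For some non-zero $d\in\Lambda$, the zero section and the first chart give a morphism $\Spec C[1/d]\to\varphi^{-1}(\Spec B)$. The image of $B$ in $C[1/d]$ lies in $C[1/d]\cap\QQ(x,y)=\Lambda[1/d]$. We get a morphism $\theta:\Spec\Lambda[1/d]\to F$.

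Choose $(\alpha,\beta)\in\QQ^2$ with $d(\alpha,\beta)\ne0$. The elements $x-\alpha$ and $y-\beta$ generate the unit ideal of $C$, hence of each $C_i$. They define a morphism $T\to\PP^1$, whose restriction to $U$ factors through $F$. Composing with $\theta$, we find that the rational map $[x-\alpha:y-\beta]$ on the affine plane is defined at $(\alpha,\beta)$. This is false.\qed

\begin{rem}\label{r:nonnoeth} The same construction with $\QQ[t]$ in place of $C$ gives a surface $T$ of finite type over $\QQ$. The argument above shows that every morphism to a separated $\QQ$-scheme contracts the two curves $u=0$ to a single point. The morphism to the spectrum of $\Gamma(T)=\QQ+u\,\QQ[t,u]$ is the topological quotient that performs this contraction, since a closed set disjoint from $V(u)$ lies in some $V(1-ua)$. It is therefore the envelope, and its target is not Noetherian.
\end{rem}

\subsection{An \'etale counterexample}

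\begin{ex}\label{e:etale} Let $S=\Spec k[x,y,u,v]/(uv)$, and let $L\subset S$ be the line $x=y=v=0$. Glue $S$ and $S-L$ along $S_v$. The resulting local isomorphism $f:T\to S$ has no separated envelope.
\end{ex}

Suppose that $\varphi:T\to F$ is one, and let $\varphi'$, $\varphi''$ be its restrictions to the two charts. They agree on $S_v$, hence on its closure in $S-L$. This closure contains $\Pi-\{0\}$, where $\Pi$ is the plane $u=v=0$.

Let $F'$ be an affine neighbourhood of $\varphi'(0)$. Let $X\simeq\A^3_k$ be the component $v=0$ of $S$, and put $O=X\cap\varphi''^{-1}(F')$. Then $O$ contains a punctured neighbourhood of $0$ in $\Pi$. A prime divisor of $X$ through $0$ contains a curve of $\Pi$ through $0$, so it meets $O$. Let $N\subset X$ be the complement of the finitely many prime divisors that do not meet $O$. Then $0\in N$, and $N-O$ has codimension $\ge2$. So $\varphi''|_O$ extends to $\psi:N\to F'$.

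Choose a closed point $a\ne0$ in $N\cap L$. Let $w\in\Gamma(T)$ be equal to $0$ on the first chart and to $u$ on the second. The morphism $(f,w):T\to\A^1_S$ misses the closed point $a'=(a,u(a))$. It therefore factors through a morphism $F\to\A^1_S-\{a'\}$. The composite with $\psi$ is given by the graph of $u$ on $O$, hence on $N$. So it sends $a$ to $a'$, which is absurd.\qed

\subsection{A smooth counterexample} The following scheme is the toric prevariety of \cite[\S5]{AH}, taken over any field $k$.

\begin{ex}\label{e:toric} Put $y=xt$, and glue $U_1=\Spec k[x,y,z^{\pm1}]$ and $U_2=\Spec k[x,t^{\pm1},z]$ along the torus $G$ where $xyz\ne0$. In the resulting scheme $T$, no open subset $U$ containing the points of codimension $\le2$ has a separated envelope. However, a blow-up of $T$ has a separator.
\end{ex}

The curve $x=y=0$ of $U_1$ is closed in $T$. Blowing it up gives a scheme with a local isomorphism to the blow-up of the $z$-axis in $\A^3_k$. This proves the last assertion.

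Suppose that $\varphi:U\to F$ is an envelope. Let $\eta$ be the generic point of the curve $x=z=0$ of $U_2$. Let $\Spec B$ be an affine neighbourhood of $\varphi(\eta)$, and $O$ its inverse image. Then $O$ contains the generic points of the divisors $x=0$ and $z=0$ of $U_2$. The local ring of the first dominates that of the generic point $\lambda$ of the curve $x=y=0$ of $U_1$. Since $F$ is separated, $\lambda\in O$. So $O$ also meets the divisors $x=0$ and $y=0$ of $U_1$. Thus the elements of $B$ give rational functions on $\A^3_k$ with no pole along the three coordinate planes.

Let $p\in k[x,y,z]$ be the product of the irreducible equations of the finitely many prime divisors of $G$ that do not meet $O$. It is prime to $xyz$. Its zero set in $U_1$ is the closure of those divisors, so it does not contain $\lambda$. This means that $p(0,0,z)\ne0$. Hence $p(x,xt,z)$ is divisible neither by $x$ nor by $z$, and its zero set in $U_2$ is again the closure of those divisors. That set does not contain $\eta$, so $p(0,0,0)\ne0$.

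The elements of $B$ are regular in codimension $1$ on the neighbourhood $N=(\A^3_k)_p$ of the origin. They define a morphism $\psi:N\to F$ that agrees generically with $\varphi$. Choose a closed point $a\ne0$ of the $x$-axis in $N$. The morphism $(x,y,z):U\to\A^3_k$ misses $a$, so it factors through a morphism $F\to\A^3_k-\{a\}$. The composite with $\psi$ is generically the identity, so it is the inclusion of $N$. This contradicts $a\in N$.\qed

\end{document}
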